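\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\wc}{\circlearrowright}
\newcommand{\p}{\partial}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\st}{{\ast}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-A}{Theorem~A}
\newtheorem*{theorem-B}{Theorem~B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Wheeled resolutions of $\Ass$ and $\Com$]
{An elementary approach to the minimal wheeled resolutions of $\Ass$ and $\Com$}
\author{Claude}
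\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Markl, Merkulov and Shadrin which
describe the minimal wheeled resolutions of the operads $\Ass$ and $\Com$.
For $\Ass$, sliding a leg along the boundary of a graph reduces the problem to
complexes of dimension at most three. For $\Com$, a wheel is a cyclic word with
a set of cuts, and graphs cancel in pairs that differ by one cut. The proofs
use no bar constructions, spectral sequences or cyclic homology, and do not
assume that the ordinary operads are Koszul.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Operations on a finite-dimensional vector space can be traced as well as
composed. Wheeled PROPs, introduced by Markl, Merkulov and Shadrin
in~\cite{MMS}, account for this by admitting graphs with directed cycles, or
\emph{wheels}. Every operad has a wheeled completion, but the completion of a
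resolution need not be a resolution. It is one for the minimal resolution of
$\Lie$~\cite{Me}, whereas $(\Ass_\infty)^\wc$ and $(\Com_\infty)^\wc$ have
cohomology in negative degrees. The two main theorems of~\cite{MMS} say which
generators must be added to remove it. Our purpose is to prove these theorems
directly.

We work over a field $\bfk$ of characteristic zero, with differentials of
degree $+1$. A \emph{minimal resolution} of a wheeled PROP is a
quasi-isomorphism onto it from a dg free wheeled PROP in which the differential
of each generator is a combination of graphs with at least one internal edge.
We write $f\circ_i g$ for the result of grafting $g$ into the $i$th input
of~$f$, and $\Tr_i f$ for the result of joining the output of $f$ to its own
$i$th input. For a group $H$ of permutations of the inputs, put
$\Alt_H=\sum_{h\in H}\sgn(h)\,h$. The cyclic groups $C_p,C_q\subset\Sigma_{p+q}$
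rotate the first $p$ and the last $q$ inputs, respectively.

\begin{theorem-A}
Let $\Ass^\wc_\infty$ be the free wheeled PROP on
\begin{itemize}
\item[(i)] planar corollas $\mu_n$, $n\geq2$, of degree $2-n$, with one output
and $n$ inputs;
\item[(ii)] planar corollas $\mu_{p,q}$, $p,q\geq1$, of degree $-p-q$, with no
output and $p+q$ inputs, on which $C_p\times C_q$ acts by the sign character.
\end{itemize}
The formulas
\begin{align}
\label{dmu}
\p\mu_n&=\sum_{l=2}^{n-1}\sum_{k=0}^{n-l}(-1)^{k+l(n-k-l)+1}
   \mu_{n-l+1}\circ_{k+1}\mu_l,\\
\label{dmupq}
\p\mu_{p,q}&=\Alt_{C_p\times C_q}\Tr_{p+1}\mu_{p+q+1}
   +\Alt_{C_p}\sum_{k=2}^{p}(-1)^{k(p+q)}\mu_{p-k+1,q}\circ_1\mu_k\\
\nonumber
&\qquad+\Alt_{C_q}\sum_{k=2}^{q}(-1)^{p+k+qk+1}\mu_{p,q-k+1}\circ_{p+1}\mu_k
\end{align}
define a differential. The map $(\Ass^\wc_\infty,\p)\to(\Ass^\wc,0)$ sending
$\mu_2$ to the product and all other generators to zero is a minimal resolution.
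\end{theorem-A}

\begin{theorem-B}
Let $\Com^\wc_\infty$ be the free wheeled PROP on
\begin{itemize}
\item[(i)] the corollas $\mu_n$, $n\geq2$, now required to vanish on all signed
$(k,n-k)$-shuffle products, $0<k<n$;
\item[(ii)] planar corollas $\nu_n$, $n\geq2$, of degree $-n$, with no output
and $n$ inputs, on which $C_n$ acts by the sign character.
\end{itemize}
Formula \eqref{dmu} together with
\begin{equation}
\label{dnu}
\p\nu_n=\Alt_{C_n}\Big((-1)^n\Tr_{n+1}\mu_{n+1}
   -\sum_{l=1}^{n-2}(-1)^l\,\nu_{l+1}\circ_{l+1}\mu_{n-l}\Big)
\end{equation}
defines a differential. The map $(\Com^\wc_\infty,\p)\to(\Com^\wc,0)$ sending
$\mu_2$ to the product and all other generators to zero is a minimal resolution.
\end{theorem-B}

These are Theorems A and B of~\cite{MMS}, with the following corrections to the
formulas in its arXiv version. The signs in \eqref{dmupq} are unchanged, but the
sum over $C_q$ has to include the identity, the last sum has to run up to $k=q$,
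and each graph has to be counted once. In the commutative case the signs are
left unchecked in~\cite{MMS}. We fix them in \eqref{dnu}, where $l$ counts the
legs attached directly to $\nu_{l+1}$. In both cases we verify that $\p^2=0$.

The original proof of Theorem~A first computes the cohomology of
$(\Ass_\infty)^\wc$, using nested spectral sequences and configuration spaces of
points on a circle. It concludes with another spectral sequence and the
contractibility of cyclohedra. Theorem~B is obtained there from wheeled
Koszulness and bar--cobar duality, followed by an identification of the
generators and their differential inside a double bar complex. More recently,
Dotsenko~\cite{Do} expressed wheeled bar homology, for a large class of operads,
through the cyclic homology of a twisted associative algebra, and revisited
wheeled Koszulness from that point of view. Some argument specific to the operad
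is unavoidable, since the Poisson operad is Koszul but not wheeled
Koszul~\cite{Br}.

We work in the complexes of Theorems~A and~B themselves. Every cohomological
step is an application of one three-line lemma, and the only result we quote
is Ree's description of Lie polynomials.

The ideas have precedents. That lemma is the most basic case of algebraic Morse
theory~\cite{Sk}. The sliding argument is a chain-level form of the fact that
forgetting a boundary marked point of a surface has the boundary as its fibre,
which Costello~\cite[\S3]{Co} used in connection with ribbon graphs. Our
observation is that it also works in the presence of the vertices $\mu_{p,q}$,
and that it then gives all of Theorem~A. Cyclic words with cuts are familiar
from the cyclic homology of tensor algebras, cf.~\cite[\S3.1]{Lo}, and cyclic
complexes were applied to wheels already in~\cite{Me}. Closest to our proof of
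Theorem~B is the comparison, by Naef and Stoll~\cite{NS}, of the wheels of
$(\Com_\infty)^\wc$ with the Connes complex of a free $\Com_\infty$-algebra. By
treating $\nu_n$ as a wheel with no cuts, we avoid computing the cohomology of
either of these complexes.

\smallskip

The paper is arranged as follows.

In \S\ref{sec-props} we reduce both theorems to a vanishing statement for
connected graphs, prove the acyclicity lemma, and remove the signs from
\eqref{dmu}--\eqref{dnu}.

In \S\ref{sec-ass} we prove Theorem~A. As a by-product we recover the cohomology
of $(\Ass_\infty)^\wc$, on which the application to ribbon graphs in~\cite{MMS}
is based.

In \S\ref{sec-com} we prove Theorem~B.

\section{Wheeled PROPs}
\label{sec-props}

\subsection{Reduction to connected graphs}
\label{connected}
A free wheeled PROP is spanned by directed graphs with labeled legs and with
vertices decorated by generators. Wheels are allowed, and so are components
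without vertices, namely bare edges and bare loops. A derivation acts on one
vertex at a time.

Let $\sfP$ be $\Ass^\wc_\infty$ or $\Com^\wc_\infty$. Each vertex has at most one
output and at least two inputs. Following outputs, one sees that a connected
graph other than the bare loop is either
\begin{itemize}
\item[(i)] a rooted tree, possibly a bare edge, or
\item[(ii)] a \emph{core}, which is a single wheel or a single vertex without
output, with rooted trees grafted into its free inputs. We call these trees
\emph{branches}; a branch may be just a leg.
\end{itemize}
In both cases every edge lies on the directed path starting at some input leg.
Since the legs are labeled, these graphs have no nontrivial automorphisms.

\begin{lemma}
\label{reduction}
Suppose that $\p$ is a differential on $\sfP$ and that the subcomplex of
connected graphs has cohomology only in degree zero. Then the corresponding
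theorem of the introduction holds.
\end{lemma}

\begin{proof}
The differential acts on each connected component separately. Bare loops are
cocycles of degree zero, and all other components are distinguished by their
legs. So $\sfP$ is a direct sum of tensor products of complexes of connected
graphs, and its cohomology lies in degree zero by the K\"unneth formula.

All degrees in $\sfP$ are non-positive. Graphs of degree $0$ involve only
$\mu_2$. Graphs of degree $-1$ have one vertex $\mu_3$ and otherwise only
vertices $\mu_2$. Thus $H^0(\sfP)$ is the wheeled PROP generated by $\mu_2$
(commutative in the second case) subject to the associativity relation
$\p\mu_3=0$. This is $\Ass^\wc$, respectively $\Com^\wc$, because wheeled
completion is by definition a left adjoint and so preserves presentations.
Finally, each term of \eqref{dmu}--\eqref{dnu} has an internal edge, which gives
minimality.
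\end{proof}

\subsection{A criterion for acyclicity}

\begin{lemma}
\label{cancel}
Let $Q$ be a complex, decomposed as a graded vector space into $X\oplus Y$. If
the component $X\to Y$ of its differential is bijective, then $Q$ is acyclic.
\end{lemma}

\begin{proof}
Let $\omega$ be a cocycle. By surjectivity there is $x\in X$ with
$\omega-\p x\in X$. This element is a cocycle, so it is zero by injectivity.
\end{proof}

\subsection{Suspension and signs}
\label{signs}
As for $A_\infty$-algebras, the signs disappear after a shift. Let
$s:V\to V[1]$ be the shift map, of degree $-1$, and put
\[
\mu_n=s^{-1}b_n\,s^{\ot n},\qquad
\mu_{p,q}=(-1)^p\,t_{p,q}\,s^{\ot(p+q)},\qquad
\nu_n=c_n\,s^{\ot n}.
\]
Formally, we tensor $\sfP$ with the endomorphism wheeled PROP of an odd line,
which only shifts the complex in each biarity. The $b_n$ have degree $1$. The
$t_{p,q}$ and $c_n$ have degree $0$ and are cyclically invariant, and the shuffle
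relations lose their signs. For $f$ with $n-l+1$ inputs, the Koszul rule gives
\begin{align*}
(f\,s^{\ot(n-l+1)})\circ_{k+1}\mu_l&=(-1)^{k+l(n-k-l)}(f\circ_{k+1}b_l)\,s^{\ot n},\\
\Tr_{p+1}\mu_{p+q+1}&=(-1)^p\,(\Tr_{p+1}b_{p+q+1})\,s^{\ot(p+q)},
\end{align*}
and $\p\mu_n=-s^{-1}(\p b_n)s^{\ot n}$.

We write the generators as $b(w)$, $t(u|v)$ and $c(u)$, where the words $u,v,w$
list the inputs. A nested expression $b(\cdots)$ counts as one letter, and $b$
and $c$ are zero on words with fewer than two letters. The odd symbols $b$ are
ordered as they are written, and $\Tr$ joins the output to the input
marked~$\st$. Let $u'\sim u$ mean that $u'$ is a rotation of $u$, and set
\begin{align*}
\theta(u|v)&=\sum_{u'\sim u,\ v'\sim v}\Tr b(u'\st v'),\\
Df(u|v)&=\sum_{u_1u_2\sim u}f(b(u_1)u_2\,|\,v)+\sum_{v_1v_2\sim v}f(u\,|\,b(v_1)v_2)
\end{align*}
for cyclically invariant $f$. We allow $v$ to be empty and then omit it.
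Formulas \eqref{dmu}--\eqref{dnu} become
\begin{gather}
\label{db}
\p b(w)=\sum_{w=w_1w_2w_3}b(w_1\,b(w_2)\,w_3),\\
\label{dt}
\p t(u|v)=\theta(u|v)-Dt(u|v),\qquad\qquad \p c(u)=\theta(u)-Dc(u).
\end{gather}
We use this notation for graphs from now on, but degrees of cohomology always
refer to the grading of the introduction. The exact signs are needed to see that
$\p$ is a differential. For the vanishing of cohomology it is enough to know
that the coefficients are $\pm1$.

\section{Wheeled resolution of $\Ass$}
\label{sec-ass}

\subsection{The differential}

\begin{lemma}
\label{square}
On $\Ass^\wc_\infty$ one has $\p^2=0$.
\end{lemma}

\begin{proof}
In $\p^2b(w)$ each way of inserting two disjoint or nested pairs of brackets
occurs twice, with opposite signs. So $\p^2b=0$.

In $\p\theta(u|v)$, the terms whose inner vertex does not contain $\st$ add up to
$D\theta(u|v)$. The remaining terms are
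\[
\sum_{u_1u_2\sim u,\ v_1v_2\sim v}\Tr b(u_1\,b(u_2\st v_1)\,v_2).
\]
The substitution $u_1\leftrightarrow u_2$, $v_1\leftrightarrow v_2$ permutes the
indices of this sum. It takes each term to the same wheel with its two odd
vertices in the opposite order. Hence the sum is zero, and $\p\theta=D\theta$.

It follows that $\p^2t=D\theta-D(\theta-Dt)-R=DDt-R$, where $R$ is obtained by
applying $\p$ to the vertex $b$ in each term of $Dt$. The terms of $DDt$ with two
disjoint pairs of brackets occur in both orders and cancel. Those with nested
brackets occur once each, outer vertex first, and add up to $R$.
\end{proof}

\subsection{Sliding a leg}
\label{sliding}
Connected graphs with planar vertices, each taken with an arbitrary fixed sign,
form a basis of the connected part of $\Ass^\wc_\infty$. Here the inputs of a
vertex $t$ are divided into a left and a right group, each nonempty and
cyclically ordered. We disregard the bare loop.

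Draw outputs pointing upwards. Every edge $e$, legs included, then has a left
\emph{side} $e^-$ and a right side $e^+$. The sides are joined by the
\emph{corners} of the vertices:
\begin{itemize}
\item a vertex $b(e_1\cdots e_n)$ with output $e_0$ has the corners
\[
e_0^-\to e_1^-,\qquad e_i^+\to e_{i+1}^-\quad(1\leq i<n),\qquad e_n^+\to e_0^+;
\]
\item a vertex $t$ has a corner $e^+\to f^-$ for each input $e$, where $f$ is the
cyclic successor of $e$ in its group (possibly $f=e$).
\end{itemize}
At the tip of an input leg $a$ we pass from $a^-$ to $a^+$. These rules describe
a walk along the boundary of the thickened graph. A tree has one boundary path,
along which the input legs form a word. A graph with a core has a left and a
right boundary cycle, along which they form an ordered pair of cyclic words
$(u|v)$; for a wheel, one of the two may be empty. Call this word, or pair of
cyclic words, the \emph{type} of the graph. Each term of $\p b$ or $\p t$ has
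the same type as the generator, so $\p$ preserves types. Let $A_\tau$ be the
direct summand spanned by the graphs of type $\tau$.

\begin{proposition}
\label{slide}
Let the type $\tau'$ be obtained from $\tau$ by inserting a new letter $z$
immediately after a letter $a$. Then grafting $\mu_2(a,z)$ into the leg $a$ is a
quasi-isomorphism $A_\tau\to A_{\tau'}$.
\end{proposition}

\begin{proof}
There are two ways to attach a leg $z$ to a graph $G$ of type $\tau$. We can
insert it as a new input in a corner $\kappa$, or attach it to a side $\sigma$ by
means of a new binary vertex $b$. Denote the results by $G[\kappa]$ and
$G[\sigma]$. Every graph of type $\tau'$ arises in this way from a unique $G$ and
a unique corner or side. To find them, erase $z$, and smooth out its vertex if
that was a binary vertex $b$. This cannot leave a group of inputs of $t$ empty,
because $a$ and $z$ lie on the same boundary cycle.

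Walk along the boundary of $G$ from the tip of $a$ to the next tip of a leg,
which may be $a$ again or the output leg. We meet distinct sides and corners
\[
a^+=\sigma_0\xrightarrow{\ \kappa_1\ }\sigma_1\xrightarrow{\ \kappa_2\ }
\cdots\xrightarrow{\ \kappa_r\ }\sigma_r,
\]
and these are exactly the positions of $z$ that give the type $\tau'$. Thus the
graphs $G[\sigma_i]$ and $G[\kappa_i]$, for all $G$, form a basis of $A_{\tau'}$.

The grafting map is $G\mapsto\pm G[\sigma_0]$. It is injective, and it commutes
with $\p$ because $\p\mu_2=0$. Its cokernel is $X\oplus Y$, where $X$ has the
basis $G[\kappa_i]$ and $Y$ has the basis $G[\sigma_i]$, $i\geq1$.

We look for the terms of $\p G[\kappa_i]$ in which $z$ enters a binary
vertex~$b$. They can only come from the vertex carrying $z$. By \eqref{db} and
\eqref{dt} there are exactly two: $z$ splits off together with one or the other
of the two half-edges bounding $\kappa_i$. (The terms $\theta$ do not contribute,
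since their vertex has at least four inputs.) All other terms lie in $X$.
Therefore the component $X\to Y$ of $\p$ is
\[
G[\kappa_i]\longmapsto\pm G[\sigma_i]\pm G[\sigma_{i-1}],
\qquad\text{where } G[\sigma_0]=0.
\]
It is triangular with diagonal entries $\pm1$, so the cokernel is acyclic by
Lemma~\ref{cancel}.
\end{proof}

\begin{example}
For $G=t(a|y)$ the walk has one corner $a^+\to a^-$. Here
$G[\kappa_1]=t(az|y)$, and
\[
\p t(az|y)=\Tr b(az\st y)+\Tr b(za\st y)-t(b(az)|y)-t(b(za)|y).
\]
The first two terms lie in $X$. Up to sign, the last two are $G[\sigma_0]$ and
$G[\sigma_1]$.
\end{example}

\subsection{Proof of Theorem A}
\label{proofA}
By Lemmas~\ref{reduction} and~\ref{square}, we must show that each $A_\tau$ has
cohomology only in degree zero. By Proposition~\ref{slide}, we may assume that
each word of $\tau$ has at most one letter.

For each of the types $a$, $(a|\varnothing)$ and $(\varnothing|a)$ there is just
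one graph: the bare edge, $\Tr b(a\st)$ and $\Tr b(\st a)$, respectively. It has
degree zero. For the type $(a|y)$ there are three graphs,
\[
t(a|y),\qquad \Tr b(a\st y),\qquad \Tr b(a\,b(\st y)),
\]
of degrees $-2$, $-1$ and $0$. The differential takes the first to the second,
so only the third survives in cohomology. \qed

\subsection{The wheeled completion of $\Ass_\infty$}
The same argument gives \cite[Theorem~6.1.1]{MMS}.

\begin{corollary}
The connected part of $(\Ass_\infty)^\wc$ has cohomology only in degrees $0$
and $-1$. The latter occurs only in biarities $(0,n)$, where it is the
permutation module
$\bigoplus_{p=1}^{n-1}\bfk[\Sigma_n/(C_p\times C_{n-p})]$.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{slide} applies unchanged to graphs without
vertices~$t$. Deleting $t(a|y)$ from the list in \S\ref{proofA} leaves one extra
class, of degree $-1$, for each pair of nonempty cyclic words. It is represented
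by $\Tr_2\mu_3$ with a binary tree grafted into each leg. The class does not
depend on the bracketing of the two words, since the associator is $\pm\p\mu_3$.
Nor does it depend on where the words start, since the identities
$\p^2\mu_{2,1}=\p^2\mu_{1,2}=0$ show that grafting a commutator into
$\Tr_2\mu_3$ gives a coboundary in $(\Ass_\infty)^\wc$. So $\Sigma_n$ permutes
these classes as it permutes their types.
\end{proof}

\section{Wheeled resolution of $\Com$}
\label{sec-com}

\subsection{Shuffle relations and the differential}
For a finite set $I$ with at least two elements, let $E(I)$ be the span of the
corollas $b(w)$, where $w$ is an ordering of $I$, modulo the shuffle relations.
Ree's theorem \cite{Ree}, \cite[Theorem~3.1]{Reu} states that a linear
combination of orderings of $I$ is a Lie polynomial if and only if it is
orthogonal to all shuffle products of two nonempty words, for the pairing in
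which words are orthonormal. Hence $E(I)$ is dual to the space $\Lie(I)$ of
multilinear Lie polynomials, with $b(w)$ acting as the coefficient of~$w$.

\begin{lemma}
\label{shuffle}
{\rm(i)} For any fixed $x\in I$, the corollas $b(wx)$ form a basis of $E(I)$.

{\rm(ii)} For any ordering $u$ of $I$, one has $\sum_{u'\sim u}b(u')=0$ in $E(I)$.

{\rm(iii)} The derivation $\p$ is well defined on $\Com^\wc_\infty$, and $\p^2=0$.
\end{lemma}

\begin{proof}
(i) By the Jacobi identity, the brackets $[x_1,[x_2,\ldots,[x_n,x]\ldots]]$ span
$\Lie(I)$. The only word ending in $x$ in the expansion of such a bracket is
$x_1\cdots x_nx$, with coefficient $1$. So the brackets form a basis, and the
$b(wx)$ form the dual basis.

(ii) This functional vanishes on commutators, and commutators span $\Lie(I)$.

(iii) Formula \eqref{db} is the transpose of the substitution of a word for a
letter. Substitution preserves Lie polynomials, so \eqref{db} respects the
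shuffle relations. Now adjoin, for the moment, a one-input generator $c(x)$ with
$\p c(x)=\Tr b(x\st)$, and allow it in $Dc$. Then $\p^2=0$ by the computation of
Lemma~\ref{square} with $v$ empty. When $u$ has at least two letters, the
adjoined generator enters $\p c(u)$ only through $\sum_{u'\sim u}c(b(u'))$, which
is zero by~(ii). Hence $\Com^\wc_\infty$, with its given $\p$, is a subcomplex.
\end{proof}

\subsection{Trees}
Let $T_n\subset\Com^\wc_\infty$ be the complex of trees with input legs
$1,\ldots,n$. The next statement is the classical Koszulness of
$\Com$~\cite{GK}. We include a proof, since it is another instance of sliding.

\begin{proposition}
\label{trees}
The cohomology of $T_n$ is one-dimensional and lies in degree zero.
\end{proposition}

\begin{proof}
This is clear for $n=1$. Let $n\geq2$, and write $z$ for the leg $n$. By
Lemma~\ref{shuffle}(i), $T_n$ has a basis of planar trees in which, at each
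vertex, the smallest label below that vertex arrives through the last input.
Erasing $z$ preserves this property. So the basis of $T_n$ consists of the
following trees, for $G$ in the basis of $T_{n-1}$:
\begin{itemize}
\item $G[e]$, where $z$ is attached to the left side of an edge $e$ by a new
binary vertex;
\item $G\langle e\rangle$, where $e$ is an input of a vertex, that is, any edge
but the root, and $z$ is inserted as a new input just before $e$.
\end{itemize}
The trees $G[\mathrm{root}]=\pm\mu_2(z,G)$ span a subcomplex isomorphic to
$T_{n-1}$. The quotient is $X\oplus Y$, with $X$ spanned by the
$G\langle e\rangle$ and $Y$ by the remaining $G[e]$. As in
Proposition~\ref{slide}, and because $\mu_2$ is commutative, the component
$X\to Y$ of $\p$ is $G\langle e\rangle\mapsto\pm G[e]\pm G[e']$. Here $e'$ is the
input preceding $e$ at its vertex, or the output of that vertex if $e$ is the
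first input. The boundary path of $G$ reaches $e'$ before $e$, so this map is
triangular and bijective. By Lemma~\ref{cancel},
$H^\bullet(T_n)\cong H^\bullet(T_{n-1})$.
\end{proof}

\subsection{Proof of Theorem B}
By Lemmas~\ref{reduction} and~\ref{shuffle}(iii) and Proposition~\ref{trees}, it
remains to show that the complex $W_n$ of connected graphs with $n\geq1$ input
legs and no output leg has cohomology only in degree zero.

At each vertex of a wheel, use the basis of Lemma~\ref{shuffle}(i) in which the
input lying on the wheel comes last. A wheel then has the form
\[
\Tr b(w_1\,b(w_2\cdots b(w_j\st)\cdots)),
\]
where the $w_i$ are nonempty words whose letters are the branches. Up to sign,
it amounts to the cyclic word $w_1\cdots w_j$ together with a nonempty set $S$ of
\emph{cuts}, chosen among the gaps between cyclically consecutive letters. We
regard a core $c(w)$ as the cyclic word $w$ with $S=\varnothing$. Thus, for a
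given cyclic word of $r\geq2$ branches, the cores correspond bijectively to
\emph{all} subsets $S$ of the $r$ gaps.

For $r=1$ there is no generator $c$, and the only graphs are $\Tr b(G\st)$ with
$G\in T_n$. They span a subcomplex isomorphic to $T_n$. By
Proposition~\ref{trees}, it suffices to prove that the quotient of $W_n$ by this
subcomplex is acyclic.

By \eqref{db} and \eqref{dt}, each term of the differential does one of three
things:
\begin{itemize}
\item[(a)] it acts inside a branch and leaves the core unchanged;
\item[(b)] it joins several consecutive branches into one, and so lowers $r$;
\item[(c)] it adds one cut. These are the terms $b(w'\,b(w''\st))$ of
$\p b(w'w''\st)$ and the terms $\theta(w)$ of $\p c(w)$. Each gap outside $S$ is
added exactly once, with coefficient $\pm1$.
\end{itemize}
Mark the gap just before the branch that contains the leg $1$. Write the
quotient as $X\oplus Y$, where the marked gap is uncut in $X$ and cut in $Y$.
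Terms of kind~(a) do not contribute to the component $X\to Y$ of $\p$. Terms of
kind~(c) contribute the map that cuts the marked gap, up to sign; this is a
bijection preserving $r$. Terms of kind~(b) lower $r$. Hence the component is
triangular with respect to $r$ and bijective, and the quotient is acyclic by
Lemma~\ref{cancel}. \qed

\end{document}
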